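\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
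\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ramification and forms of higher level]
{Ramification filtration and differential forms of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local field, imperfect residue field, ramification filtration,
\'etale $\phi$-module}
\subjclass[2020]{11S15, 11S20}

\begin{abstract}
Let $L$ be a complete discrete valuation field of characteristic $p$ and let
$H$ be a finite $\Z_p[\Gamma_L]$-module. For a finite residue field, and under
a Lie condition on $H$, Abrashkin recovered the images of the ramification
subgroups from differential forms on the \'etale $\phi$-module $M(H)$. We prove
such a theorem for every $H$ and every residue field, perfect or not, and for
both filtrations of Abbes and Saito. Our forms $\Omega[N]$ are the matrices of
the $p^N$-th divided powers of the connection on $M(H)$. They need no normal
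form for Frobenius, and the bound on $N$ is explicit. We show that the original
first order forms can fail without the Lie condition. We also determine the
images of both filtrations in mixed characteristic, again for every $H$ and
every residue field, and with no assumption on roots of unity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a complete discrete valuation field of residue characteristic $p$,
with absolute Galois group $\Gamma_L$. If the residue field is perfect,
$\Gamma_L$ has the classical filtration by ramification subgroups in upper
numbering. For a general residue field, Abbes and Saito \cite{AS} defined two
filtrations, a logarithmic and a non-logarithmic one, by means of connected
components of affinoid varieties. When $\operatorname{char}L=p$, a finite
$\Z_p[\Gamma_L]$-module $H$ is given by the Frobenius matrix of its \'etale
$\phi$-module $M(H)$, cf.\ \cite{Fo}. One would like to read the action of the
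ramification subgroups from this matrix.

For finite residue fields, Abrashkin described the ramification filtration
modulo $p$-th commutators \cite{Ab1, Ab3}. In \cite[Theorem 1.1]{Ab2} he
deduced that the image of the filtration in $\operatorname{Aut}H$ is generated
by the coefficients of certain differential forms. These forms are obtained
from the connection $\nabla$ on $M(H)$ and depend on a large integer $N$. The
theorem requires a special normal form of the Frobenius matrix and the
condition (Lie): the image of wild inertia is $\exp L(H)$ for a Lie algebra
$L(H)\subset\End H$ with $L(H)^p=0$. At the end of \cite[Sect.\,4]{Ab2} he asks
whether this condition can be removed. Imai \cite{Im1, Im2} computed breaks in
some cases outside this range, over perfect residue fields. These include the
unitriangular groups $UT_n(\F_p)$ with $n\le p+2$.

In this paper we remove the Lie condition, the normal form and all restrictions
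on the residue field. We replace $\nabla$ by its divided powers of order $p^N$.
Their matrices give a form $\Omega[N]$, which is a finite expression in the
Frobenius matrix. As soon as $N$ exceeds an explicit bound, this one form
determines the images of all ramification subgroups of both Abbes--Saito
filtrations (Theorem \ref{T1}). The change of forms is needed. For every $p$ we
give a module for which the forms of \cite{Ab2} miss even the largest break,
for every trivialization with values in the algebra generated by the Galois
action (Theorem \ref{T2}).

In mixed characteristic, \cite[Theorem 1.3]{Ab2} treats $\F_p$-modules
satisfying (Lie), over finite extensions of $\Q_p$ which contain the $p$-th
roots of unity. Our Theorem \ref{T3} describes the images of both filtrations
with none of these assumptions.

Several ideas come from earlier work. For $p$-adic representations with finite
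monodromy, breaks are radii of convergence of $p$-adic differential equations.
Over imperfect residue fields this is due to Kedlaya \cite{Ke} and Xiao
\cite{Xi}, who use one radius for each element of a $p$-basis. Our Proposition
\ref{P3.2} is a version of the comparison of Abbes--Saito spaces with thickening
spaces in \cite{Xi}. Tilting was applied to Abbes--Saito spaces by Hattori
\cite{Ha}, for indices not exceeding the absolute ramification index. The main
new step here is Proposition \ref{P2.5}. It shows that a radius of convergence,
which is a limit by definition, is given exactly by one Taylor coefficient.

\section{Statement of the main results}\label{S1}

\subsection{General notation}\label{S1.1}
Let $p$ be any prime, $k_0$ any field of characteristic $p$, and
$K_0=k_0((t_0))$. Choose a $p$-basis $\{x_i\}$ of $k_0$, possibly empty or
infinite. Add to it $x_0=t_0$, and let $I\ni0$ be the resulting set of indices.
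Let $C$ be the completion of an algebraic closure of $K_0$, with the valuation
$\nu$ such that $\nu(t_0)=1$. We fix compatible powers $t_0^c\in C$, $c\in\Q$.

The valuation ring of a field $F$ is $\cO_F$, and $\sigma$ denotes Frobenius.
Tensor products without a subscript are over $\Z$, ideals are two-sided, and
indices of ramification subgroups are rational.

Fix $M\in\N$ and put $q=p^{M-1}$. We write $[x]$ or $\bar x$ for a
Teichm\"uller representative. If $R$ is a finite $\Z/p^M$-algebra and
$X\in R\otimes W_M(C)$, put
$$\deg X=\min\{c\in\Q\ |\ X\in\bar t_0^{\,-c}(R\otimes W_M(\cO_C))\},
\qquad\deg0=-\infty.$$
Thus $\deg=-\nu$ on $C$, and $\deg\sum_{j<M}p^j[f_j]=\max_j\deg f_j$. We have
$\deg(X+Y)\le\max(\deg X,\deg Y)$, $\deg XY\le\deg X+\deg Y$ and
$\deg\sigma X=p\deg X$.

\subsection{Lifts modulo $p^M$ and the Taylor map}\label{S1.2}
Put
$$O(k_0)=W_M(k_0^q)[\bar x_i\ |\ i\ne0],\qquad
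O(K_0)=O(k_0)((\bar t_0))\subset W_M(K_0).$$
For a finite separable $L/K_0$, let $O(L)\subset W_M(L)$ be the finite \'etale
$O(K_0)$-algebra with reduction $L$. These rings are flat over $\Z/p^M$ and
stable under $\sigma$. Their union is $O_{sep}$.

A field $l$ with $p$-basis $\{y_j\}$ is formally \'etale over $\F_p[y_j]$, cf.\
\cite[\S26]{Ma}. This gives the following standard lifting property.
\medskip

{\bf (L)} {\it Let $\mathfrak n$ be a nilpotent ideal of a $\Z/p^M$-algebra
$\Lambda$. A homomorphism $O(l)[[T]]\to\Lambda/\mathfrak n$ which sends $T$ to a
nilpotent element has exactly one lift to $\Lambda$ with prescribed lifts of
the images of $T$ and of all $\bar y_j$.}
\medskip

We also apply (L) to adically complete rings, by passing to the limit.

Let $\cP$ be the ring of formal series $\sum_na_nz^n$ in the variables $z_i$,
$i\in I$, with $a_n\in W_M(C)$. If $I$ is infinite, we require that
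$\deg a_n\to-\infty$ when $n$ runs over the multi-indices of any fixed total
degree $|n|$. By (L) there is a unique homomorphism
$\tau:O(k_0)\to\cP$ whose constant term is the inclusion and such that
\begin{equation}\label{E1.1}
\tau(\bar x_i)=\bar x_i(1+z_i).
\end{equation}
Extend it termwise to $O(K_0)$, using \eqref{E1.1} for $i=0$. By \'etaleness it
extends uniquely to $O_{sep}$, with the inclusion as constant term. Write
$$\tau(f)=\sum_n\partial^{[n]}(f)z^n.$$
Setting $z_j=0$ for $j\ne i$ gives
$\tau_i(f)=\sum_{n\ge0}\partial_i^{[n]}(f)z_i^n$. We use the same symbols modulo
$p$ and after tensoring with $R$.

Uniqueness has the following consequences. The operators $\partial^{[n]}$
commute with $\Gamma_{K_0}$ and preserve each $O(L)$. We have
$\tau\sigma=\sigma\tau$, where $\sigma(z_i)=(1+z_i)^p-1$. Applying $\tau$ twice,
with variables $z$ and $z'$, is the same as applying it once with the variables
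$(1+z_i)(1+z_i')-1$. Hence $\partial^{[n]}=\prod_i\partial_i^{[n_i]}$, and
$\binom Xn\mapsto\partial_i^{[n]}$ is a homomorphism from the ring of
integer-valued polynomials. So $\partial_i^{[n]}$ is the $n$-th divided power
of $\bar x_i\,\partial/\partial\bar x_i$, in binomial form.

\subsection{Ramification subgroups}\label{S1.3}
Let $E_0$ be a complete discrete valuation field of either characteristic,
with uniformizer $\pi_0$. Let $\bC$ be the completion of its algebraic closure,
with $\nu(\pi_0)=1$. Denote by $\Gamma_{E_0}^{(v)}$ the logarithmic and by
$\Gamma_{E_0}^{[r]}$ the non-logarithmic ramification subgroups. They are closed
and normal, and for $v>0$, $r>1$ they lie in the wild inertia subgroup. If the
residue field is perfect, $\Gamma_{E_0}^{(v)}=\Gamma_{E_0}^{[v+1]}$ is the
classical filtration. We use the following facts from
\cite[3.3, 3.5, 3.15, 3.16]{AS}.
\medskip

{\bf (R1)} {\it Let $F/E_0$ be a finite Galois extension, and write
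$\cO_F=\cO_{E_0}[X_1,\dots,X_m]/(P_1,\dots,P_{m'})$. Let $X^r(F)$ be the affinoid
subdomain of the unit polydisc over $\bC$ given by $\nu(P_j)\ge r$ for all $j$.
The elements of $\Gal(F/E_0)$ are points of $X^r(F)$. Two of them lie in the
same connected component iff they are congruent modulo the image of
$\Gamma_{E_0}^{[r]}$.}
\medskip

{\bf (R2)} {\it We have $\Gamma_{E_0}^{(v)}=\bigcap_{v'<v}\Gamma_{E_0}^{(v')}$.
If $E/E_0$ is finite and tamely ramified of index $m$, then
$\Gamma_E^{[mv+1]}\subset\Gamma_{E_0}^{(v)}\subset\Gamma_E^{[mv]}$.}

\subsection{Trivializations and the forms $\Omega[N]$}\label{S1.4}
Let $H$ be a finite $\Z/p^M$-module with a continuous action $\rho$ of
$\Gamma_{K_0}$. Let $\cI\subset\Gamma_{K_0}$ be the wild inertia subgroup and
$G=\rho(\cI)$. As in \cite{Ab2}, choose a finite tamely ramified extension
$K=k((t))$ of $K_0$, with $t^{e_0}=t_0$, such that $\rho(\Gamma_K)=G$.

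Let $R$ be any quotient of $(\Z/p^M)[G]$ through which $G$ acts on $H$. The
extreme choices are the group ring itself and its image in $\End H$. Let
$J\subset R$ be the ideal generated by all $g-1$, $g\in G$. Since $G$ is a
$p$-group, we can fix $\ell\ge2$ with $J^\ell=0$. Let $J^{(v)}$ be the ideal
generated by the elements $\rho(g)-1$ with $g\in\Gamma_{K_0}^{(v)}$. Define
$J^{[v]}$ in the same way from $\Gamma_{K_0}^{[v]}$.

\begin{definition}
A {\it trivialization} is an element $U\in1+J\otimes O_{sep}$ such that
$g(U)=\rho(g)^{-1}U$ for all $g\in\Gamma_K$.
\end{definition}

Trivializations exist, by $H^1(\Gamma_K,K^{sep})=0$ and d\'evissage in $J$. The
map $h\mapsto Uh$ identifies $H\otimes O(K)$ with
$M(H)=(H\otimes O_{sep})^{\Gamma_K}$. The Frobenius matrix is
$$A=U^{-1}\sigma(U)\in1+J\otimes O(K).$$
In \cite{Ab2} one has $U=\exp(-f)$ and $A=\exp(-e)$. Let $d\in\N$ be an upper
bound for the orders of the poles of $A$ and $A^{-1}$ in $\bar t$.

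The operators $1\otimes\partial^{[n]}$ act on $M(H)$. For $|n|=1$ they are the
components of the connection $\nabla$. Their matrices are
$B_n=U^{-1}\partial^{[n]}U$, and $B_n\in J\otimes O(K)$ for $n\ne0$. Put
$B=\sum_nB_nz^n$ and $B_{i,n}=U^{-1}\partial_i^{[n]}U$.

\begin{definition}
The {\it form of level $N$} is
$\Omega[N]=\sum_{i\in I}B_{i,p^N}\,d\bar x_i/\bar x_i$.
\end{definition}

This form is computed from $A$ alone. Applying $\tau$ to $\sigma U=UA$ gives
\begin{equation}\label{E1.2}
B=A\,\sigma(B)\,\tau(A^{-1}).
\end{equation}
Put $D_n=A\,\sigma(A)\cdots\sigma^{n-1}(A)$. Since $\sigma^{N+M}(z_i)$ is
divisible by $z_i^{p^{N+1}}$ modulo $p^M$, iteration of \eqref{E1.2} yields
$$B_{i,p^N}=D_{N+M}\cdot\partial_i^{[p^N]}\bigl(D_{N+M}^{-1}\bigr).$$
We let $\sigma$ act on a form through its coefficients. The degree of a form is
the largest degree of its coefficients.

\subsection{The first main result: characteristic $p$}\label{S1.5}

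\begin{Thm}\label{T1}
Let $k_0$, $H$, $R$ and $U$ be arbitrary, and suppose that
\begin{equation}\label{E1.3}
p^N\ge3\,\ell\,d^2\,|G|\,p^{2M+\ell}.
\end{equation}
Write
$$\sigma^{-N}\Omega[N]=\sum_{i\in I}\sum_{r\in\Q}
l_{i,r}\,\bar t_0^{\,-r}\,d\bar x_i/\bar x_i,
\qquad l_{i,r}\in J\otimes W_M(k^{perf}).$$

{\rm a)} For $v>0$, $J^{(v)}$ is the smallest ideal of $R$ modulo which all
$l_{i,r}$ with $r\ge v$ vanish.

{\rm b)} For $v>1$, $J^{[v]}$ is the smallest ideal of $R$ modulo which all
$l_{i,r}$ with $r\ge v$ and all $l_{0,r}$ with $r\ge v-1$ vanish.
\end{Thm}

\begin{Cor}\label{C1}
If $G\ne1$, then $\Gamma_{K_0}^{(v)}$ acts trivially on $H$ iff
$v>p^{-N}\deg\Omega[N]$. If $R=(\Z/p^M)[G]$, then the images of
$\Gamma_{K_0}^{(v)}$ and $\Gamma_{K_0}^{[v]}$ in $\operatorname{Aut}H$ are
$G\cap(1+J^{(v)})$ and $G\cap(1+J^{[v]})$.
\end{Cor}

\begin{remark}
For fixed $H$, condition \eqref{E1.3} reads $N\ge2\log_pd+O(1)$. Logarithmic
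growth is necessary. Take $K=K_0$, $R=\F_p[\epsilon]/(\epsilon^2)$ and
$A=1+\epsilon t_0^{-p^n}$. The break is $1$, but $\Omega[N]=0$ for $N<n$.
\end{remark}

In our notation, the forms of \cite{Ab2} are the first order forms
$$\Omega'[N]=\sum_{i\in I}D_N\,\sigma^N(B_{i,1})\,D_N^{-1}\,d\bar x_i/\bar x_i,$$
with $I=\{0\}$. The next theorem compares them with $\Omega[N]$. Let
$k'\subset k$ be the $k^p$-span of the non-constant monomials in the $x_i$,
$i\ne0$, with exponents less than $p$. If $M=1$ and $J^p=0$, call $U$
{\it special} if
$$\log A=\sum_{n\ge0}a_nt^{-n},\qquad a_n\in J\otimes k,$$
with $a_n\in J\otimes k'$ for all positive multiples $n$ of $p$.

\begin{Thm}\label{T2}
Let $M=1$ and let $N$ satisfy \eqref{E1.3}.

{\rm a)} If $J^p=0$, then special trivializations exist. For them, Theorem
{\rm\ref{T1}a)} holds with $\Omega'[N]$ in place of $\Omega[N]$.

{\rm b)} For every $p$ there is a finite $\F_p[\Gamma_{K_0}]$-module $H$, with
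$k_0$ finite and $|G|=p^5$, such that for all choices of $K$, $R$, $U$ and $N$
the number $p^{-N}\deg\Omega'[N]$ differs from the largest break of $H$.
\end{Thm}

\begin{remark}
Part a) contains the case $pH=0$ of \cite[Theorem 1.1]{Ab2}. To see this, take
for $R$ the enveloping algebra of $L(H)$ modulo the $p$-th power of its
augmentation ideal, and reduce modulo Lie ideals. If $pH\ne0$, Theorem \ref{T1}
computes the same subgroups as \cite{Ab2}, but we prove nothing about the forms
$\Omega'[N]$.
\end{remark}

\subsection{The second main result: mixed characteristic}\label{S1.6}
Let $E_0$ have characteristic $0$ and residue field $k_0$, and put $e=\nu(p)$.
Let $\xi_0=\pi_0$, and let $\xi_i\in\cO_{E_0}$ lift $x_i$ for $i\ne0$. Choose
compatible roots $\xi_i^{1/p^n}$ and let $\wt E_0$ be the extension they
generate. Its completion is a perfectoid field whose tilt is the completed
perfection of $K_0$, with $x_i=(\xi_i^{1/p^n})_n$, cf.\ Sect.\,\ref{S5.1}. So we
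can identify $C$ with the tilt of $\bC$, and $\Gamma_{K_0}$ with
$\Gamma_{\wt E_0}\subset\Gamma_{E_0}$. The whole group $\Gamma_{E_0}$ acts on
$C$, and
$$g(x_i)=\varepsilon_i(g)x_i,\qquad\varepsilon_i(g)\in\Z_p(1)\subset\cO_C^*.$$

By a {\it radius} we mean a pair $s=(s_0,s_*)$ of rational numbers with
$0<s_0\le s_*$. We set $s_i=s_*$ for $i\ne0$. Put
$$\Delta(s)=\{g\in\Gamma_{E_0}\ |\ \nu(\varepsilon_i(g)-1)\ge s_i
\text{ for all }i\},\qquad\psi(v)=\max_{n\ge0}p^n(v-ne).$$

Let $H$ be a finite $\Z/p^M$-module with a continuous action $\rho$ of
$\Gamma_{E_0}$. Apply Sect.\,\ref{S1.4} and \ref{S1.5} to its restriction to
$\Gamma_{K_0}$, with $R=(\Z/p^M)[G]$. Let $J(s)$ be the smallest ideal modulo
which all $l_{i,r}$ with $r\ge s_i$ vanish.

\begin{Thm}\label{T3}
Let either $\Gamma^*=\Gamma_{E_0}^{(v)}$, $v>0$, and $s=(\psi(v),\psi(v))$, or
$\Gamma^*=\Gamma_{E_0}^{[v]}$, $v>1$, and $s=(\psi(v-1),\psi(v))$.

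{\rm a)} We have $\Gamma^*\,\Gamma_{K_0}=\Delta(s)$ and
$\rho(\Gamma^*\cap\Gamma_{K_0})=G\cap(1+J(s))$. Moreover,
$\Gamma_{E_0}^{(v)}\cap\Gamma_{K_0}=\Gamma_{K_0}^{(\psi(v))}$.

{\rm b)} Let $g\in\Delta(s)$ lie in the wild inertia subgroup of
$\Gamma_{E_0}$. Then $g\in\Gamma^*\cdot\Ker(\rho|_{\Gamma_K})$ iff
\begin{equation}\label{E1.4}
U^{-1}g(U)\equiv\sum_nB_n\prod_i([\varepsilon_i(g)]-1)^{n_i}\mod J(s).
\end{equation}
The series converges modulo $J(s)$. In particular, $\rho(\Gamma^*)$ is the set
of all $\rho(g)$ with $g$ as above satisfying \eqref{E1.4}.
\end{Thm}

\begin{remark}
Part b) takes the place of the criterion for ``good'' lifts in
\cite[Theorem 1.3]{Ab2}. For perfect $k_0$, $\psi$ is the Herbrand function of
$\wt E_0/E_0$, and the last equality in a) belongs to the theory of the field
of norms \cite{Wi}.
\end{remark}

\section{Divided powers of the connection on $M(H)$}\label{S2}

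In this section we use only that $\rho:\Gamma_K\to R^*$ is a homomorphism whose
image $G=\rho(\cI)$ spans $R$. So the results also apply to every quotient
$R/\fa$ with $\fa\subset J$, and with the same $N$. Let $L/K$ be the Galois
extension with group $G$ cut out by $\rho$. Then $U\in R\otimes O(L)$.

Put $a=d/e_0$. From $\sigma U=UA$ we get $p\deg U\le\deg U+a$, and similarly for
$U^{-1}$. Hence
\begin{equation}\label{E2.1}
\deg A^{\pm1}\le a,\qquad\deg U^{\pm1}\le a.
\end{equation}
We have $O(K)=O(k)((\bar t))$, and on $R\otimes O(K)$ the degree is the order of
the pole in $\bar t$ divided by $e_0$. The operators $\partial^{[n]}$ preserve
$O(k)$, and $\tau(\bar t)=\bar t(1+z_0)^{1/e_0}$. Therefore
\begin{equation}\label{E2.2}
\deg\partial^{[n]}X\le\deg X\quad\text{for }X\in R\otimes O(K).
\end{equation}

\subsection{Convergent series}\label{S2.1}
For a radius $s$, let $\cA(s)\subset\cP$ be the ring of series such that
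$\deg a_n-\sum_in_is_i\to-\infty$. For rational $c>0$, let $\cA_i(c)$ be the ring
of series in $z_i$ alone such that $\deg a_n-nc\to-\infty$. These rings are flat
over $\Z/p^M$. They are stable under $\sigma$, because
$\sigma(z_i)\equiv z_i^p\bmod p$ and $p^M=0$. Their reductions $\bA(s)$ and
$\bA_i(c)$ modulo $p$ are the rings of functions on a closed polydisc and a
closed disc over $C$. In particular, these reductions are integral domains. By
\eqref{E2.2}, $\tau(O(K))\subset\cA(s)$ for every $s$.

Let $\cA$ be $\cA(s)$ or $\cA_i(c)$; in the second case read $\tau_i$ for
$\tau$. Let $K'$ be $K_0$ or $K$, and let $L'/K'$ be a finite Galois extension.
Each $g\in\Gal(L'/K')$ defines a $C$-point $y_g$ of
$\Spec(L'\otimes_{K',\tau}\bA)$, by $y_g(f\otimes h)=g(f)h(0)$.

\begin{Lem}\label{L2.1}
{\rm a)} If the points $y_g$ lie in pairwise distinct connected components,
then $\tau(L')\subset\bA$.

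{\rm b)} If $\tau(L')\subset\bA$, then $\tau(O(L'))\subset\cA$.
\end{Lem}

\begin{proof}
a) Our scheme is an \'etale covering of degree $[L':K']$ of a connected scheme.
So all its components have degree one. The component of $y_1$ gives a
homomorphism $L'\to\bA$ which extends $\tau|_{K'}$ and has the inclusion as its
constant term. By uniqueness it is $\tau$.

b) By \'etaleness, $\tau:L'\to\bA$ lifts to a homomorphism $O(L')\to\cA$ which
extends $\tau|_{O(K')}$. It agrees with $\tau$ modulo $p$, so it equals $\tau$.
\end{proof}

\begin{Lem}\label{L2.2}
Suppose $\tau_i(L)\subset\bA_i(c)$. Then for $f\in L$ and $X\in R\otimes O(L)$,
$$\deg\partial_i^{[n]}f\le\deg f+nc,\qquad
\deg\partial_i^{[n]}X\le\deg X+q\lceil n/q\rceil c.$$
\end{Lem}

\begin{proof}
We omit the index $i$. The Gauss valuation $\min_n(\nu(a_n)+nc)$, composed with
$\tau$, is a valuation on $L$. By \eqref{E2.2} it agrees with $\nu$ on $K$,
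hence also on $L$. This is the first inequality.

For the second, we decompose $R$ into cyclic groups and decrease $M$ if
necessary. So we may assume $X\in O(L)$. Let $f_0,\dots,f_{M-1}\in L$ be the
Witt coordinates of $X$; then $\deg f_j\le p^j\deg X$. In any $\Z/p^M$-algebra,
$p^jy^{q/p^j}$ depends only on $y\bmod p$. Hence
$\sigma^{M-1}X=\sum_jp^j\wt f_j^{\,q/p^j}$ for any lifts $\wt f_j\in O(L)$, and
$$\tau(\sigma^{M-1}X)=
\sum_jp^j\Bigl(\sum_n[\partial^{[n]}f_j]z^n\Bigr)^{q/p^j}.$$
The coefficient of $z^n$ here has degree at most $q\deg X+nc$. The same series
equals $\sum_n\sigma^{M-1}(\partial^{[n]}X)u^n$, where $u=(1+z)^q-1$. Let $m$ be
a multiple of $q$. Then $u^m=z^{qm}$, and $z^{qm}$ does not occur in $u^n$ for
$n\ne m$. Comparing the coefficients of $z^{qm}$ gives
$\deg\partial^{[m]}X\le\deg X+mc$.

Now apply this to $\bar x^jX$, for $j=0,\dots,m$. Since
$$\bar x^{-j}\partial^{[m]}(\bar x^jX)=\sum_{h\le j}\binom jh\partial^{[m-h]}X,$$
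induction on $j$ gives the same bound for $\partial^{[m-j]}X$.
\end{proof}

\subsection{The numbers $v_i$}\label{S2.2}
Put $v_i=\inf\{c>0\ |\ \tau_i(L)\subset\bA_i(c)\}$. By continuity, the
inequalities of Lemma \ref{L2.2} hold for all real $c\ge v_i$.

\begin{Lem}\label{L2.3}
{\rm a)} Each $v_i$ is finite.

{\rm b)} If $c\ge0$ and $\deg B_{i,n}-nc$ is bounded above, then $v_i\le c$.

{\rm c)} If $J\ne0$, then $v_0\ge1/e_0$.
\end{Lem}

\begin{proof}
a) Let $\Phi$ be the minimal polynomial of an integral generator $f$ of $L/K$.
In the unit ball of $\bA_i(c)$ we have $\tau_i\Phi\equiv\Phi\bmod t_0^c$. For
$c>2\nu(\Phi'(f))$, Newton's method gives a root of $\tau_i\Phi$ in $\bA_i(c)$
with constant term $f$. This root is $\tau_if$.

b) Let $c'>c$ be rational and $\cA=\cA_i(c')$. Then
$\tau_iU\in1+J\otimes\cA$. Put $\cB=O(L)\otimes_{O(K),\tau_i}\cA$ and
$$V=(U\otimes1)(1\otimes\tau_iU)^{-1}\in R\otimes\cB.$$
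Since $A\otimes1=1\otimes\tau_iA$, we have $\sigma V=V$. If $\cB'$ is a
connected factor of $\cB$, then $(\cB'/p)^{\sigma=1}=\F_p$. By flatness and
d\'evissage, $(R\otimes\cB')^{\sigma=1}=R$. So $V$ is constant on connected
components. Its value at $y_g$ is $g(U)U^{-1}=\rho(g)^{-1}$. Lemma \ref{L2.1}a)
now gives $v_i\le c'$.

c) The field $L$ contains a ramified extension $K(f)$ with $f^p-f=b\in K$.
Write $b=b'+u^p-u+b''$, where $b''\in k[[t]]$, both $u$ and $b'$ lie in
$t^{-1}k^{perf}[t^{-1}]$, and all exponents in $b'$ are prime to $p$. If $b'=0$,
then $u$ is both separable and purely inseparable over $K$. Then $u\in K$ and
$K(f)/K$ is unramified. Hence $b'\ne0$.

On $K$ the map $\tau_0$ is the substitution $t\mapsto t(1+z_0)^{1/e_0}$, and we
use the same formula for $u$ and $b'$. Suppose $\tau_0f\in\bA_0(c)$ with
$c<1/e_0$. Then $y=\tau_0f-f-\tau_0u+u$ lies in $\bA_0(c)$, and
$$y^p-y=\tau_0(b'+b'')-(b'+b'').$$
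The right-hand side has negative Gauss valuation, attained only by the term
linear in $z_0$. On the left-hand side, a negative Gauss valuation is attained
by a term of $y^p$. This is a contradiction.
\end{proof}

\subsection{A gap below $p^N$}\label{S2.3}
For the rest of this section we fix $i$, and write $\partial^{[n]}$, $B_n$, $z$
for $\partial_i^{[n]}$, $B_{i,n}$, $z_i$. Put $\epsilon=p^{1-\ell}$. The next
lemma uses the nilpotency of $J$ to bound all $B_n$ with $n<p^N$ well below the
expected size of $B_{p^N}$.

\begin{Lem}\label{L2.4}
Let $b,c\ge0$. Suppose that $\deg B_n\le p^jc+b$ whenever $1\le n\le p^j$. Then
$\deg B_n\le nc+(\ell-1)b$ for all $n$, and
$$\deg B_n\le(1-\epsilon)p^Nc+(\ell-1)b\quad\text{whenever }n<p^N.$$
\end{Lem}

\begin{proof}
Consider the operators $\nabla^{[n]}X=U^{-1}\partial^{[n]}(UX)$ on
$R\otimes O(K)$. We have $B_n=\nabla^{[n]}(1)$ and
$$\nabla^{[p^j]}=\partial^{[p^j]}+T_j,\qquad
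T_j=\sum_{1\le n\le p^j}B_n\partial^{[p^j-n]}.$$
By \eqref{E2.2}, $\partial^{[p^j]}$ does not raise degrees, and $T_j$ raises them
by at most $p^jc+b$. The operator $\partial^{[p^j]}$ preserves
$J^h\otimes O(K)$, while $T_j$ maps it into $J^{h+1}\otimes O(K)$.

Let $m=\sum_jm_jp^j$ with $0\le m_j<p$. The polynomial
$\prod_j\binom X{p^j}^{m_j}$ is an integral combination of the $\binom Xh$ with
$h\le m$. The coefficient of $\binom Xm$ is $m!/\prod_j(p^j!)^{m_j}$, which is
prime to $p$. Therefore $B_n$ is a $\Z_p$-linear combination of the elements
$$\prod_j(\partial^{[p^j]}+T_j)^{m_j}(1),\qquad m\le n.$$
Expand such a product. A non-zero term contains at most $\ell-1$ factors $T_j$.
Its degree is at most $m'c+(\ell-1)b$, where $m'\le m$ is the sum of the
corresponding powers $p^j$. The number $m'$ has at most $\ell-1$ non-zero digits
in base $p$. So $m'<p^N$ implies $m'\le(1-\epsilon)p^N$.
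\end{proof}

\subsection{The degree of $B_{p^N}$}\label{S2.4}

\begin{Prop}\label{P2.5}
Put $c_i=\max(v_i,1/e_0)$. If $N$ satisfies \eqref{E1.3}, then
$\deg\sigma^{-N}B_{i,p^N}\le c_i$, with equality if $v_i=c_i$.
\end{Prop}

\begin{proof}
Write $c=c_i$, and for every $n\ge0$ put
$$\Theta_n=\sigma^{-n}(UB_{p^n}U^{-1})
=\sigma^{-n}\bigl(\partial^{[p^n]}(U)\,U^{-1}\bigr).$$

{\it Step 1: the leading part of $\Theta_n$ stabilizes.} By Lemma \ref{L2.2} and
\eqref{E2.1}, Lemma \ref{L2.4} applies with $b=qc+2a$. Since $a\le dc$, we have
$b\le3qdc$.

Let $p^n\ge q$. Then $\sigma(z)^{p^n}=z^{p^{n+1}}$. Compare the coefficients of
$z^{p^{n+1}}$ in \eqref{E1.2}. We find that
$B_{p^{n+1}}-A\sigma(B_{p^n})A^{-1}$ is an integral combination of products
$A\,\sigma(B_m)\,\partial^{[h]}(A^{-1})$ with $m<p^n$. Conjugate by $U$, use
$UA=\sigma U$, and apply $\sigma^{-n-1}$. Lemma \ref{L2.4} gives
\begin{align*}
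\deg(\Theta_{n+1}-\Theta_n)
&\le(1-\epsilon)c+p^{-n}\bigl((\ell-1)b+4a/p\bigr)\\
&\le(1-\epsilon)c+3p^{-n}\ell qdc.
\end{align*}
Let $N_1$ be the least integer with $p^{N_1}\ge6\ell qd/\epsilon$, and put
$\Theta=\Theta_{N_1}$. Then
\begin{equation}\label{E2.3}
\deg(\Theta_n-\Theta)\le(1-\epsilon/2)c\quad\text{for all }n\ge N_1.
\end{equation}

{\it Step 2: $\deg\Theta\le c$, with equality if $v_i=c$.} Lemma \ref{L2.2} gives
$\deg\Theta_n\le c+2ap^{-n}$ for $n\ge N_1$. Letting $n\to\infty$ in
\eqref{E2.3}, we get $\deg\Theta\le c$.

Suppose $\deg\Theta<c$, and put $c'=\max(\deg\Theta,(1-\epsilon/2)c)<c$. By
\eqref{E2.3}, $\deg B_{p^n}\le p^nc'+2a$ for $n\ge N_1$. For $m<p^n$ we already
know that $\deg B_m\le p^nc'+(\ell-1)b$. So the hypothesis of Lemma \ref{L2.4}
holds for $c'$ and some constant $b'$. Hence $\deg B_m-mc'$ is bounded above,
and $v_i\le c'<c$ by Lemma \ref{L2.3}b).

{\it Step 3: $\Theta$ is central up to smaller terms.} Put
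$\eta=(e_0|G|qp^{N_1})^{-1}$. The non-zero elements of
$\sigma^{-N_1}(R\otimes O(L))$ have degrees in $\eta\Z$. By Step 2, also
$c\in\eta\Z$.

An element $g\in\cI$ fixes all rational powers of $t_0$ and acts trivially on
the residue field of $C$. So $\deg(g\Theta-\Theta)<c$, and therefore this degree
is at most $c-\eta$. On the other hand, $g\Theta=\rho(g)^{-1}\Theta\rho(g)$. Since
$\rho(\cI)$ spans $R$, it follows that
\begin{equation}\label{E2.4}
\deg(\Theta X-X\Theta)\le\deg X+c-\eta\quad\text{for all }X\in R\otimes W_M(C).
\end{equation}

{\it Step 4.} We have $p^{N_1}<6\ell qdp^\ell$ and $12q^2\le3p^{2M}$. So
\eqref{E1.3} implies $p^N>2d|G|qp^{N_1}$. Thus $N\ge N_1$ and $2ap^{-N}<\eta$.

Put $U_N=\sigma^{-N}U$. Then $\deg U_N^{\pm1}\le ap^{-N}$ and
$$\sigma^{-N}B_{p^N}-\Theta
=U_N^{-1}(\Theta_N-\Theta)U_N+U_N^{-1}(\Theta U_N-U_N\Theta).$$
Note that $\epsilon c/2\ge\eta$. By \eqref{E2.3} and \eqref{E2.4}, the
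right-hand side has degree at most $c-\eta+2ap^{-N}<c$. The proposition now
follows from Step 2.
\end{proof}

\section{Ramification filtration and Taylor series}\label{S3}

\subsection{The fields $K_0(s)$}\label{S3.1}
For a radius $s$, put
$$K_0(s)=\{f\in K_0^{sep}\ |\ \tau f\in\bA(s)\},\qquad
\Gamma(s)=\Gal(K_0^{sep}/K_0(s)).$$
The ring $K_0(s)$ is a Galois extension of $K_0$. By \eqref{E2.2} it contains
all tamely ramified extensions. It increases with $s_0$ and $s_*$.

\begin{Prop}\label{P3.1}
In the situation of Sect.\,{\rm\ref{S2}}, let $J\ne0$ and let $N$ satisfy
\eqref{E1.3}. The following conditions are equivalent:

{\rm 1)} $L\subset K_0(s)$;

{\rm 2)} $s_i>\deg\sigma^{-N}B_{i,p^N}$ for all $i\in I$;

{\rm 3)} $s_i>c_i$ for all $i\in I$.
\end{Prop}

\begin{proof}
Assume 1) or 2). Suppose first that $v_i=c_i$. Then $\deg B_{i,p^n}=p^nc_i$ for
all $n\ge N$, by Proposition \ref{P2.5}. Under 2) this gives $s_i>c_i$ at once.
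Under 1) it gives the same, because $\deg B_{i,n}-ns_i\to-\infty$ by Lemma
\ref{L2.1}b). By Lemma \ref{L2.3}c), this case includes $i=0$. If $v_i<c_i$,
then $s_i\ge s_0>c_0\ge1/e_0=c_i$. So 3) holds.

Assume 3). Then 2) follows from Proposition \ref{P2.5}. That proposition also
shows that all $c_i$ lie in $(e_0p^N)^{-1}\Z$. Hence
$\gamma=\inf_i(s_i-c_i)$ is positive. For $f\in L$, Lemma \ref{L2.2} gives
$$\deg\partial^{[n]}f-\sum_in_is_i\le\deg f-\gamma|n|.$$
Since $\tau f\in\cP/p$, this proves 1).
\end{proof}

Apply this to the regular representation of any finite Galois extension of
$K_0$. Because $\gamma>0$, we obtain
\begin{equation}\label{E3.1}
K_0(v,v)=\bigcup_{v'<v}K_0(v',v').
\end{equation}

\subsection{Comparison with the ramification subgroups}\label{S3.2}
We first record a consequence of (R1), valid for $E_0$ of either
characteristic.
\medskip

{\bf (R3)} {\it Let $F/E_0$ be a finite Galois extension fixed by
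$\Gamma_{E_0}^{[r]}$. Let $\Lambda$ be a flat, $\pi_0$-adically complete
$\cO_\bC$-algebra, and let $\lambda:\cO_F\to\Lambda/\pi_0^r$ be a homomorphism
of $\cO_{E_0}$-algebras. Let $y,y'$ be $\cO_\bC$-points of $\Lambda$ such that
$y\lambda$ and $y'\lambda$ are the reductions of distinct elements $g,g'$ of
$\Gal(F/E_0)$. Then an idempotent of $\Lambda[1/\pi_0]$ separates $y$ from $y'$.}
\medskip

Indeed, lift to $\Lambda$ the images of the generators of $\cO_F$. This gives a
homomorphism from the affinoid algebra of $X^r(F)$ to $\Lambda[1/\pi_0]$. The
image of $y$ is congruent to $g$ modulo $\pi_0^r$. The points congruent to $g$
form a polydisc inside $X^r(F)$, so $y$ maps to the component of $g$. Likewise
$y'$ maps to the component of $g'$. These components are distinct by (R1).

\begin{Prop}\label{P3.2}
For $r>1$ and $v>0$, we have $\Gamma_{K_0}^{[r]}=\Gamma(r-1,r)$ and
$\Gamma_{K_0}^{(v)}=\Gamma(v,v)$.
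\end{Prop}

\begin{proof}
Let $s=(r-1,r)$, and let $\bA^\circ$ be the unit ball of $\bA(s)$. The map
$\tau:\cO_{K_0}\to\bA^\circ$ is congruent to the inclusion modulo $t_0^r$. Let
$F/K_0$ be a finite Galois extension.

Suppose $\Gamma_{K_0}^{[r]}$ fixes $F$. Apply (R3) to
$\Lambda=\cO_F\otimes_{\cO_{K_0},\tau}\bA^\circ$, the map
$\lambda(f)=f\otimes1$ and the points $y_g$. Then Lemma \ref{L2.1}a) gives
$F\subset K_0(s)$.

Conversely, suppose $F\subset K_0(s)$. Let $S$ be the affinoid algebra of
$X^r(F)$. Let $S_0\subset S$ be the closed $\cO_C$-subalgebra generated by the
$X_j$ and the $P_j/t_0^r$. Write $\cO_F=l[[\pi_F]]$. Represent $\pi_F$ and the
elements of a $p$-basis of $l$ by polynomials in $\cO_{K_0}[X]$. By (L), the
natural map $\cO_F\to S_0/t_0^r$ lifts to a ring homomorphism
$\lambda:\cO_F\to S_0$ which sends these elements to the chosen polynomials. By
the uniqueness in (L), $\lambda$ followed by evaluation at the point
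$g\in\Gal(F/K_0)$ is $g$.

We have $\lambda(x_i)=x_i(1+\zeta_i)$ with $\zeta_i\in t_0^{s_i}S_0$, and
$\zeta_i$ vanishes at all the points $g$. Let $\mu:\bA(s)\to S$ be the
substitution $z_i\mapsto\zeta_i$. By (L) again, the homomorphisms
$\lambda,\mu\tau:F\to S$ agree on $K_0$. They define a morphism
$$\Spec S\longrightarrow\Spec(F\otimes_{K_0}F).$$
At the point $g$ the two homomorphisms become $g$ and the identity. So distinct
points $g$ go to distinct points of this discrete scheme. By (R1),
$\Gamma_{K_0}^{[r]}$ fixes $F$. This proves the first equality.

For $m$ prime to $p$, put $K_m=k_0((t_0^{1/m}))$. The Taylor map of $K_m$ is
obtained from $\tau$ by the substitution $z_0\mapsto(1+z_0)^m-1$, which is an
automorphism of every $\bA(s)$. So the first equality, applied to $K_m$, reads
$\Gamma_{K_m}^{[mr]}=\Gamma(r-1/m,r)$. For $m>1/v$, (R2) gives
$$\Gamma(v,v+1/m)\subset\Gamma_{K_0}^{(v)}\subset\Gamma(v-1/m,v).$$
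Hence $\Gamma(v,v)\subset\Gamma_{K_0}^{(v')}$ and
$\Gamma_{K_0}^{(v)}\subset\Gamma(v',v')$ whenever $v'<v$. Intersect over $v'$,
and use (R2) and \eqref{E3.1}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\subsection{Proof of Theorem \ref{T1}}\label{S4.1}
Let $s$ be a radius and $\fa\subset J$ an ideal. We claim that
\begin{equation}\label{E4.1}
\rho(\Gamma(s))\subset1+\fa\quad\Longleftrightarrow\quad
l_{i,r}\equiv0\bmod\fa\ \text{ whenever }r\ge s_i.
\end{equation}
For $\fa=J$ both sides hold. For $\fa\ne J$, they are conditions 1) and 2) of
Proposition \ref{P3.1} for the ring $R/\fa$. Now take $s=(v,v)$ and
$s=(v-1,v)$, and apply Proposition \ref{P3.2}. This proves Theorem \ref{T1}.

The first part of Corollary \ref{C1} is the case $\fa=0$. For the second, let
$G'$ be a normal subgroup of $G$. The elements $g-1$, $g\in G'$, generate the
kernel of $(\Z/p^M)[G]\to(\Z/p^M)[G/G']$. This kernel contains $g-1$ only if
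$g\in G'$. \qed

\subsection{Proof of Theorem \ref{T2}a)}\label{S4.2}
Replacing $U$ by $U(1+X)$, with $X\in J^m\otimes K$, changes $\log A$ by
$\sigma X-X$ modulo $J^{m+1}$. The group $(\sigma-1)K$ contains $tk[[t]]$ and all
$c^pt^{-pn}-ct^{-n}$, and $k=k^p\oplus k'$. So induction on $m$ produces a
special trivialization.

Let $U$ be special. It remains special in every quotient of $R$. By Theorem
\ref{T1}, it is therefore enough to prove that $\deg\Omega'[N]=\deg\Omega[N]$
when $J\ne0$. Iterating \eqref{E1.2} $N$ times, with $\sigma(z_i)=z_i^p$, we get
\begin{equation}\label{E4.2}
\Omega[N]-\Omega'[N]=\sum_iD_N\,\partial_i^{[p^N]}(D_N^{-1})\,dx_i/x_i.
\end{equation}

Call $X\in R\otimes C$ {\it $w$-bounded} if $\deg(X\bmod J^{m+1})\le mw$ for all
$m\ge0$. For $w>0$ this means that $X=\sum_mX_m$ with $X_m\in J^m\otimes C$ and
$\deg X_m\le mw$. Such elements form a ring. Put $Y=\log A$ and
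$$w=\max_{1\le m<p}\ \frac1m\deg(Y\bmod J^{m+1}).$$
Then $w>0$, since otherwise $A\in R\otimes k$ and $\rho$ is unramified. The
elements $A^{\pm1}$ are $w$-bounded, so $\sigma^{-N}D_N^{\pm1}$ are
$(w/p)$-bounded. By \eqref{E2.2} and \eqref{E4.2}, the coefficients of
$\sigma^{-N}(\Omega[N]-\Omega'[N])$ are also $(w/p)$-bounded.

Let $m$ be the least index at which the maximum is attained, and work modulo
$J^{m+1}$. Since $U$ is special, $\max_i\deg\partial_i^{[1]}Y=\deg Y=mw$. We have
$B_{i,1}=\exp(Y)\,\partial_i^{[1]}\exp(-Y)$. So the $i$-th coefficient of
$\sigma^{-N}\Omega'[N]$ is $-\partial_i^{[1]}Y$ plus products of at least two
factors from $J\otimes C$. Only the classes of these factors modulo $J^m$
matter. By the minimality of $m$, the products have degree less than $mw$. Hence
$\sigma^{-N}\Omega'[N]$, and with it $\sigma^{-N}\Omega[N]$, has degree $mw$
modulo $J^{m+1}$.

It follows that $\deg\sigma^{-N}\Omega[N]\ge w$ over $R$. Since $J^p=0$, the form
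$\sigma^{-N}(\Omega[N]-\Omega'[N])$ has degree at most $(p-1)w/p<w$. So the two
forms have the same degree. \qed

\subsection{Proof of Theorem \ref{T2}b)}\label{S4.3}
We use the well-known ramification of the Hermitian curve. Put $Q=p^2$ and
$k_0=\F_{Q^2}$. The curve $y^Q+y=x^{Q+1}$ has the automorphisms
$$x\mapsto x+\alpha,\quad y\mapsto y+\alpha^Qx+\beta,\qquad
\alpha,\beta\in k_0,\quad\beta^Q+\beta=\alpha^{Q+1}.$$
They form a group $\wt G$ of order $Q^3$. Its fixed field is $k_0(t_0)$, where
$t_0=(x^{Q^2}-x)^{-1}$. The subgroup $Z=\{\alpha=0\}$ has order $Q$, is central,
and contains all commutators.

The point at infinity is totally ramified. There $x$ and $y$ have poles of
orders $Q$ and $Q+1$, so $x/y$ is a uniformizer. The above automorphism
multiplies $x/y$ by
$$(1+\alpha/x)(1+\alpha^Qx/y+\beta/y)^{-1}.$$
So the lower break is $1$ on $\wt G\setminus Z$ and $Q+1$ on $Z\setminus\{1\}$.
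The upper breaks are $1$ and $1+1/Q$.

Let $G$ be the quotient of $\wt G$ by a subgroup of index $p$ in $Z$. It is a
quotient of $\Gamma_{K_0}$ of order $p^5$, with largest break $1+p^{-2}$. Each
conjugacy class of $G$ has at most $p$ elements. Take $H=\F_p[G]$; then
necessarily $R=\F_p[G]$.

For any $K$ and $U$, write
$\Theta_0=\partial_0^{[1]}(U)U^{-1}=\sum_{h\in G}\theta_hh$. For
$g\in\Gamma_K$ we have $g\Theta_0=\rho(g)^{-1}\Theta_0\rho(g)$. So $\theta_h$ is
fixed by the centralizer of $h$, and $[K(\theta_h):K]\le p$. Therefore either
$\Theta_0=0$ or $\deg\Theta_0\in(pe_0)^{-1}\Z$. As $e_0$ is prime to $p$,
$\deg\Theta_0$ differs from $1+p^{-2}$ by at least $(p^2e_0)^{-1}$.

Finally, $D_N=U^{-1}\sigma^NU$, and hence
$$\sigma^{-N}\Omega'[N]=\sigma^{-N}(U)^{-1}\,\Theta_0\,\sigma^{-N}(U)\,dt_0/t_0.$$
This form vanishes if $\Theta_0=0$. Otherwise, by \eqref{E2.1} and \eqref{E1.3},
its degree differs from $\deg\Theta_0$ by at most $2ap^{-N}<(p^2e_0)^{-1}$. So
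its degree is not $1+p^{-2}$. \qed

\section{Mixed characteristic}\label{S5}

\subsection{Tilting}\label{S5.1}
We use the following facts from \cite[\S\S3, 5]{Sc} and \cite[\S3]{KL}. Tilting
$S\mapsto S^\flat$ is an equivalence between perfectoid $\bC$-algebras and
perfectoid $C$-algebras. It also identifies the finite extensions of a
perfectoid field with those of its tilt. As a multiplicative monoid,
$S^\flat=\varprojlim_{x\mapsto x^p}S$; the projection to $S$ is written
$x\mapsto x^\sharp$. There is a functorial surjection
$\theta:W(S^{\flat\circ})\to S^\circ$ with $\theta([x])=x^\sharp$. It induces
$S^{\flat\circ}/t_0^e\simeq S^\circ/p$.

Let $\mathfrak S=\varprojlim_MO(k_0)[[\bar t_0]]$. By (L) there is a unique map
$\theta_0:\mathfrak S\to\cO_{E_0}$ which induces the identity on $k_0$ and sends
$\bar x_i$ to $\xi_i$. It is surjective, and its kernel is generated by an
Eisenstein polynomial $P$ of degree $e$. We have
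$\cO_{\wt E_0}=\cO_{E_0}[\xi_i^{1/p^\infty}]$, so
$\cO_{\wt E_0}/p=\cO_{K_0}^{perf}/t_0^e$. This gives the identification of tilts
used in Sect.\,\ref{S1.6}. By (L), $\theta$ restricts to $\theta_0$ on
$\mathfrak S$. Being Eisenstein, $P$ generates $\Ker\theta$ for every perfectoid
field containing $\wt E_0$.

An element $g\in\Gamma_{E_0}$ acts trivially on $\cO_{K_0}/t_0^e=\cO_{E_0}/p$.
So for $g\in\Delta(s)$, (L) shows that
\begin{equation}\label{E5.1}
g(f)=(\tau f)(\varepsilon(g)-1)
\end{equation}
for all $f\in K_0$. The right-hand side makes sense for all $f\in K_0(s)$.

\begin{definition}
Let $\Gamma\{s\}$ be the set of all $g\in\Delta(s)$ such that \eqref{E5.1} holds
for every $f\in K_0(s)$.
\end{definition}

\begin{Lem}\label{L5.1}
$\Gamma\{s\}\cap\Gamma_{K_0}=\Gamma(s)$ and
$\Gamma\{s\}\,\Gamma_{K_0}=\Delta(s)$.
\end{Lem}

\begin{proof}
For $\gamma\in\Gamma_{K_0}$ we have $\varepsilon(\gamma)=1$ and
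$\varepsilon(g\gamma)=\varepsilon(g)$. This gives the first equality and one
inclusion in the second. If $g\in\Delta(s)$, the map
$f\mapsto g^{-1}((\tau f)(\varepsilon(g)-1))$ is a $K_0$-embedding of $K_0(s)$
into $C$. It extends to some $\gamma\in\Gamma_{K_0}$, and then
$g\gamma\in\Gamma\{s\}$.
\end{proof}

\subsection{Ramification subgroups act by Taylor series}\label{S5.2}
The inverse function of $\psi$ is $\chi(c)=\min_{j\ge0}(je+c/p^j)$. If $p^n>c$,
then $(1+z)^{p^n}-1$ has Gauss valuation $\chi(c)$ on the disc
$\nu(z)\ge c/p^n$.

\begin{Prop}\label{P5.2}
For $\Gamma^*$ and $s$ as in Theorem {\rm\ref{T3}}, we have
$\Gamma^*=\Gamma\{s\}$.
\end{Prop}

\begin{proof}
In Steps 1--3 let $\Gamma^*=\Gamma_{E_0}^{[r]}$, $r>1$. Then
$\nu(\xi_i)+\chi(s_i)=r$ for all $i$, and $s_*>1$.
\smallskip

{\it Step 1: $\Gamma\{s\}\subset\Gamma^*$.} Let $F/E_0$ be a finite Galois
extension fixed by $\Gamma^*$, and let $L/K_0$ correspond to
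$F\wt E_0/\wt E_0$. Put $\cB=L\otimes_{K_0,\tau}\bA(s)$. By \eqref{E5.1}, every
$g\in\Delta(s)$ defines a point of $\cB$, namely
$y_g(f\otimes h)=g(f)h(\varepsilon(g)-1)$.

Let $\bA_\infty$ be the completed perfection of $\bA(s)$. The algebra
$S^\flat=L\otimes_{K_0,\tau}\bA_\infty$ is finite \'etale over $\bA_\infty$, hence
perfectoid. Let $S$ be its untilt over $\bC$. The points $y_g$ extend to
$S^\flat$ and give points $y_g^\sharp$ of $S$. The map $f\mapsto f\otimes1$
extends to the completed perfection $\wt L$ of $L$. Together with $\theta$, it
gives
$$\lambda:W(\cO_{\wt L})\longrightarrow S^\circ.$$

Since $(1+z_i)^\sharp=\lim_n(1+(z_i^{1/p^n})^\sharp)^{p^n}$, we have
$$\lambda(\bar x_i)=\xi_i(1+z_i)^\sharp\equiv\xi_i\bmod\pi_0^rS^\circ.$$
Also, $\lambda\equiv\theta_0$ on $\mathfrak S$ modulo $\pi_0^{\min(1,s_0)}$,
because $\tau$ is congruent to the inclusion modulo $t_0^{s_0}$ on $\cO_{K_0}$.
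By (L), $\lambda\equiv\theta_0$ on $\mathfrak S$ modulo $\pi_0^r$. In particular
$\lambda(P)\equiv0$. Since $\cO_F\subset W(\cO_{\wt L})/(P)$, we obtain a
homomorphism of $\cO_{E_0}$-algebras $\cO_F\to S^\circ/\pi_0^r$. By the
functoriality of $\theta$, its composite with $y_g^\sharp$ is the reduction of
$g$.

Let $g,g'\in\Delta(s)$ differ on $F$. By (R3), an idempotent of $S$ separates
$y_g^\sharp$ from $y_{g'}^\sharp$. It defines an idempotent of $S^\flat$ which
separates $y_g$ from $y_{g'}$. This idempotent lies in $\cB$. Indeed, if
$b\in\cB^{perf}$ is close enough to it, then it is the limit of the $b^{p^n}$, and
$\cB$ is closed in $S^\flat$.

Taking $g,g'\in\Gamma_{K_0}$ and using Lemma \ref{L2.1}a), we get
$L\subset K_0(s)$. Now let $g\in\Gamma\{s\}$. Both $y_g$ and $y_1$ factor through
the map $f\otimes h\mapsto\tau(f)h$ from $\cB$ to the domain $\bA(s)$. No
idempotent separates them, so $g|_F=1$. As $F$ was arbitrary, $g\in\Gamma^*$.
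\smallskip

{\it Step 2: $\Gamma^*\subset\Delta(s)$.} Let $g\in\Gamma^*$, and let $F/E_0$ now
be any finite Galois extension. The points $1$ and $g$ lie in one connected
component $X^\circ$ of $X^r(F)$. We use connectedness in the following way: if
the valuation of a function on $X^\circ$ avoids a non-empty open interval, then
it stays on one side of that interval.

Let $p^n>s_*$ and $\xi_i^{1/p^n}\in F$. Represent $\xi_i^{1/p^n}$ by a polynomial
$Y_i\in\cO_{E_0}[X]$, and put $w_i=Y_i/\xi_i^{1/p^n}$. On $X^r(F)$ we have
$\nu(w_i^{p^n}-1)\ge\chi(s_i)$. The $p^n$-th power map sends the disc
$\nu(w-1)\ge s_i/p^n$ onto the disc $\nu(w-1)\ge\chi(s_i)$. So $w_i$ takes values
in the translates of the first disc by $p^n$-th roots of unity. Hence
$\nu(w_i-1)$ takes only finitely many values below $s_i/p^n$. Since $w_i(1)=1$,
\begin{equation}\label{E5.2}
\nu(w_i-1)\ge s_i/p^n\quad\text{on }X^\circ.
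\end{equation}

Let $\iota:\cO_\bC/\pi_0=\cO_C/t_0\to\cO_C/t_0^{p^n}$ be the isomorphism
$\sigma^n$. It commutes with $\Gamma_{E_0}$, multiplies valuations by $p^n$, sends
$\xi_i^{1/p^n}$ to $x_i$, and maps $k_0$ onto $k_0^{p^n}$. It sends $w_i(g)$ to
$\varepsilon_i(g)$. So \eqref{E5.2} gives $g\in\Delta(s)$.
\smallskip

{\it Step 3: $\Gamma^*\subset\Gamma\{s\}$.} Let $g\in\Gamma^*$, and let
$f\in K_0(s)$ be integral. Let $f_1=f,f_2,\dots,f_m$ be the roots of its minimal
polynomial $\Phi\in\cO_{K_0}[T]$. Choose $\delta\in\N$ with
$\nu(f_j-f)\le\delta$ for $j\ne1$. For any $u=(u_i)$ with $\nu(u_i-1)\ge s_i$, the
map $\tau_u(h)=(\tau h)(u-1)$ is an embedding $K_0(s)\to C$. It preserves $\nu$
on $K_0$, hence on $K_0(s)$.

Choose a polynomial $Q\in C[z]$ such that $\tau f-Q$ has Gauss valuation at least
$\delta+1$ in $\bA(s)$. Choose $\kappa\in\N$ such that the polynomial
$$\Psi(T,(Z_i))=t_0^\kappa\bigl(T-Q((Z_i/x_i-1)_i)\bigr)$$
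has coefficients in $\cO_C$. Choose $n$ with
$p^n>\max(s_*,\kappa+m(\delta+1))$. Modulo $t_0^{p^n}$, each coefficient of
$\Phi$ is a polynomial in the $x_i$ over $k_0^{p^n}$. Let $I_1\subset I$ be a
finite set containing all indices which occur in these polynomials or in $Q$.
Take $F$ so large that $\cO_F$ contains $\xi_i^{1/p^n}$ for $i\in I_1$, and also
an element $f'$ with $\iota(f')=f$.

A point $\alpha\in X^\circ(\bC)$ gives a $k_0$-algebra map
$\cO_F/\pi_0\to\cO_\bC/\pi_0$. Put $\beta=\iota\alpha\iota^{-1}$. Then $\beta$
fixes $k_0^{p^n}$. By \eqref{E5.2}, $\beta(x_i)=x_iu_i$ with $\nu(u_i-1)\ge s_i$
for $i\in I_1$. Put $u_i=1$ for $i\notin I_1$. Since $s_*>1$, the map $\tau_u$
also fixes $k_0^{p^n}$ modulo $t_0^{p^n}$. Thus $\beta$ and $\tau_u$ agree on the
coefficients of $\Phi$, and
$$\prod_j(\beta f-\tau_uf_j)\equiv0\bmod t_0^{p^n}.$$
Some factor has valuation at least $\delta+1$. If this happens for $j=1$, then
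$\nu(\beta f-Q(u-1))\ge\delta+1$. If it happens for some $j\ne1$, then
$\nu(\beta f-Q(u-1))=\nu(f_j-f)\le\delta$.

Pull the coefficients of $\Psi$ back through $\iota$ and lift them to $\cO_\bC$.
Substitute $Y_i$ for $Z_i$, and a polynomial representing $f'$ for $T$. We get a
function $\Psi'$ on $X^\circ$ with
$$\iota(\Psi'(\alpha))=t_0^\kappa(\beta f-Q(u-1)).$$
So $p^n\nu(\Psi')$ avoids the interval $(\kappa+\delta,\kappa+\delta+1)$. At
$\alpha=1$ it lies above this interval, hence also at $\alpha=g$. For
$u=\varepsilon(g)$ this gives $\nu(g(f)-\tau_uf)\ge\delta+1$. By \eqref{E5.1} for
$K_0$, the element $g(f)$ is one of the $\tau_uf_j$. Therefore $g(f)=\tau_uf$, as
required.
\smallskip

{\it Step 4: the logarithmic case.} For $m$ prime to $p$, put
$E_m=E_0((t_0^{1/m})^\sharp)$. An element $g\in\Gamma\{s\}$ multiplies $t_0^{1/m}$
by $\varepsilon_0(g)^{1/m}\in\Z_p(1)$, so it fixes $E_m$. Hence $\Gamma\{s\}$ does
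not change if we replace $E_0$, $K_0$ by $E_m$, $K_m$ and keep the valuation
$\nu$. The function $\psi$ is homogeneous in $(v,e)$. So Steps 1--3 for $E_m$,
together with (R2), give for $m>1/v$
$$\Gamma\{\psi(v),\psi(v+1/m)\}\subset\Gamma_{E_0}^{(v)}
\subset\Gamma\{\psi(v-1/m),\psi(v)\}.$$
The sets $\Gamma\{s\}$ decrease as $s$ increases. By \eqref{E3.1},
$\Gamma\{c,c\}=\bigcap_{c'<c}\Gamma\{c',c'\}$. We conclude as at the end of the
proof of Proposition \ref{P3.2}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}\label{S5.3}
By Proposition \ref{P5.2} and Lemma \ref{L5.1}, we have
$\Gamma^*\Gamma_{K_0}=\Delta(s)$ and $\Gamma^*\cap\Gamma_{K_0}=\Gamma(s)$. By
\eqref{E4.1}, the ideal $J(s)$ is generated by the elements $\rho(\gamma)-1$,
$\gamma\in\Gamma(s)$. Since $R$ is the group ring,
$\rho(\Gamma(s))=G\cap(1+J(s))$. With Proposition \ref{P3.2}, this proves a).

For b) we work modulo $J(s)$. Then $U$ has coefficients in $O(L)$ for a finite
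Galois extension $L\subset K_0(s)$ of $K$. By Lemma \ref{L2.1}b), $\tau U=UB$
has coefficients in $\cA(s)$. For $g\in\Delta(s)$ we have
$[\varepsilon_i(g)]-1\equiv[\varepsilon_i(g)-1]$ modulo $pW_M(\cO_C)$, and hence
$$\deg\prod_i([\varepsilon_i(g)]-1)^{n_i}\le(M-1)s_*-\sum_in_is_i.$$
So series from $\cA(s)$ can be evaluated at $z=[\varepsilon(g)]-1$. In
particular, the series in \eqref{E1.4} converges.

Write $g=g'\gamma$ with $g'\in\Gamma^*$ and $\gamma\in\Gamma_{K_0}$. Both $g$ and
$g'$ lie in the wild inertia subgroup of $\Gamma_{E_0}$. So $\gamma$ acts
trivially on the residue field of $C$ and generates a pro-$p$-group. Thus
$\gamma\in\cI\subset\Gamma_K$.

Consider the two homomorphisms $g'$ and
$f\mapsto(\tau f)([\varepsilon(g)]-1)$ from $O(L)$ to $W_M(C)$. They agree modulo
$p$ by Proposition \ref{P5.2}, and they agree on all $\bar x_i$. By (L) and
\'etaleness they are equal. Therefore
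$$g(U)=\rho(\gamma)^{-1}g'(U)\equiv
\rho(\gamma)^{-1}\,U\,B([\varepsilon(g)]-1)\mod J(s).$$
So \eqref{E1.4} holds iff $\rho(\gamma)\in1+J(s)$. By a), this means that
$\gamma\in(\Gamma^*\cap\Gamma_{K_0})\cdot\Ker(\rho|_{\Gamma_K})$. This in turn is
equivalent to $g\in\Gamma^*\cdot\Ker(\rho|_{\Gamma_K})$. \qed

\end{document}
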